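# Stability for large drifts: a priori bounds in the drift model of the conformal method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove *a priori* bounds for Maxwell's drift formulation of the Einstein constraint equations with a focusing scalar field, on an arbitrary closed manifold. In dimensions $3\le n\le5$, the conformal factor is bounded above and below, with no smallness condition on the drift. Full $C^{2,\alpha}$ bounds follow whenever the drift does not exceed the speed of light. Both results hold for $n\ge6$ under a sign condition on the potential. They improve a theorem of Vâlcu, which requires a locally conformally flat metric and a small drift. Whether the derivative bounds persist above the speed of light is left open.

## 1 Introduction

Initial data $(\hat g,\hat K,\psi,\hat\pi)$ for the Einstein equations with a scalar field of potential $V$ satisfy the constraints
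$$R(\hat g)+\tau^2-|\hat K|^2_{\hat g}=\hat\pi^2+|d\psi|^2_{\hat g}+2V(\psi),\qquad \operatorname{div}_{\hat g}\hat K-d\tau=\hat\pi\,d\psi, \tag{1.1}$$
where $\tau=\operatorname{tr}_{\hat g}\hat K$. The conformal method seeks $\hat g$ in a given conformal class. Its drift variant, due to Maxwell [Ma], prescribes a constant $\tau^*$ and a vector field $\tilde V$ in place of $\tau$.

Let $(M,g)$ be a closed connected manifold of dimension $n\ge3$. We write $\Delta=-\operatorname{div}\nabla$, $\mathcal LW_{ij}=W_{i,j}+W_{j,i}-\frac2n(\operatorname{div}W)g_{ij}$, and
$$q=\frac{2n}{n-2},\qquad p=q-1,\qquad \kappa=\frac{n-1}n,\qquad a=2\kappa q=q+2 .$$
The data are $\tau^*$, the drift $\tilde V$, a transverse-traceless tensor $U$, functions $\psi$, $\pi$, $\tilde N>0$, and the potential $V$. A conformal Killing correction, if present, is counted as part of $\tilde V$. The unknowns are a function $u>0$ and a vector field $W$. With
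$$X=\tilde N\tilde V,\qquad A=U+\tfrac{\tilde N}2\mathcal LW,\qquad s=\tilde N\operatorname{div}\tilde V+q\langle X,\nabla\ln u\rangle,$$
one sets
$$\hat g=u^{q-2}g,\qquad \tau=\tau^*+u^{-q}s,\qquad \hat K=u^{-2}A+\tfrac\tau n\hat g,\qquad\hat\pi=u^{-q}\pi. \tag{1.2}$$
Let $h=R(g)-|\nabla\psi|^2$ and $f=2V(\psi)-\kappa\tau^{*2}$. Then (1.1) becomes
$$\begin{aligned}a\Delta u+hu&=fu^p+F,\qquad F:=\frac{|A|^2+\pi^2-\kappa s^2}{u^{q+1}}-\frac{2\kappa\tau^*s}{u},\\ \operatorname{div}\big(\tfrac{\tilde N}2\mathcal LW\big)&=\kappa(\nabla s-qs\nabla\ln u)+\pi\nabla\psi.\end{aligned} \tag{1.3}$$
Some signs and factors are printed differently in [V2]; we use those dictated by (1.1) and (1.2).

### 1.1 Earlier results

Solutions of the drift system were constructed by Holst, Maxwell and Mazzeo [HMM], and for $f>0$ by Vâlcu [V1], who also studied *a priori* bounds for the scalar equation alone. For the classical method, stability was proved by Druet and Hebey [DH] for the Lichnerowicz equation. The coupled system was treated by Druet and Premoselli [DP] and by Premoselli [Pr], on locally conformally flat manifolds.

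The closest result to ours is Vâlcu's theorem [V2]. It bounds $\|u\|_{C^{2,\alpha}}+\|\mathcal LW\|_{C^{1,\alpha}}$ when $3\le n\le5$, $g$ is locally conformally flat, and $\tilde V$ is small in $C^{2,\alpha}$.

### 1.2 The main result

Fix $\frac12<\eta<1$, $0<\alpha<1$ and $0<\theta<T$. Let $\mathcal E_{\theta,T}$ be the set of smooth data with $f\ge\theta$, $\tilde N\ge\theta$ and
$$|\tau^*|,\ \|f\|_{C^{1,\eta}},\ \|U\|_{C^{0,\alpha}},\ \|\pi\|_{C^{0,\alpha}},\ \|\nabla\psi\|_{C^{0,\alpha}},\ \|\tilde N\|_{C^{1,\alpha}},\ \|\tilde V\|_{C^{2,\alpha}}\le T .$$
Only when $n\ge6$, we also require $\|f\|_{C^{2,\alpha}}\le T$ and
$$\tfrac{n-4}2\Delta f\le f|\nabla\psi|^2-(n-6)\theta\qquad\text{wherever }|\nabla f|\le\theta. \tag{1.4}$$
A smooth solution of (1.3) is called *admissible* if
$$|A|^2+\pi^2-\kappa(\tilde N\operatorname{div}\tilde V)^2\ge\theta. \tag{1.5}$$
This is the positivity hypothesis of [V2]. It holds for every solution when $\pi^2\ge\theta+\kappa(\tilde N\operatorname{div}\tilde V)^2$.

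**Theorem 1.** *Let $(M,g)$ be any closed connected manifold of dimension $n\ge3$. There is $S_{\theta,T}$ such that every admissible solution of (1.3) with data in $\mathcal E_{\theta,T}$ satisfies*
$$S_{\theta,T}^{-1}\le u\le S_{\theta,T},\qquad \|u\|_{H^1}+\|\mathcal LW\|_{L^2}\le S_{\theta,T}.$$

The physical lapse is $u^q/\tilde N$. The speed of the drift is $|\tilde V|_{\hat g}$ divided by this lapse, that is $|X|u^{-(q+2)/2}$. We call the drift *subluminal* where
$$|X|\le u^{(q+2)/2}. \tag{1.6}$$

**Theorem 2.** *If, in the setting of Theorem 1, the drift is subluminal on $M$, then*
$$\|u\|_{C^{2,\alpha}}+\|\mathcal LW\|_{C^{1,\alpha}}\le S_{\theta,T}.$$

The speed condition can be checked on the data.

**Corollary.** *For data in $\mathcal E_{\theta,T}$, the bound of Theorem 2 holds:*

1. *for all admissible solutions, if $\|X\|_{C^0}\le\vartheta_{\theta,T}$, a suitable positive constant;*
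2. *for all solutions, if $\ \pi^2\ge\theta+\frac{2\kappa V(\psi)}f(\tilde N\operatorname{div}\tilde V)^2+\max(h,0)\,\|X\|_{C^0}^2$ on $M$.*

Part 1 is the theorem of [V2], without conformal flatness and with smallness required only in $C^0$. Part 2 is explicit and allows large drifts. We add three comments.

1. Condition (1.5) serves only to bound $u$ from below. It cannot be dropped, since the Yamabe equation on the round sphere is a special case of (1.3).
2. Condition (1.4) is the drift-free condition of [DH] and [Pr], except that equality is allowed when $n=6$. In particular, constant potentials are covered for $n=6$. For $n\ge7$, Premoselli and Wei [PW] show that the scalar equation can lose compactness without such a condition.
3. The proof of Theorem 1 follows Schoen's strategy for the Yamabe problem [Sc], which opposes a balancing condition to the positivity of a mass. Here the mass is that of the neck of a bubble. Its sign comes from the dominant energy condition, through Witten's spinors [Wi].

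**Outline of the paper.** **Section 2** proves integral estimates, valid for all drifts and metrics. They replace the Green forms with Neumann conditions that required conformal flatness in [Pr] and [V2]. **Section 3** gives pointwise estimates where the drift is subluminal. **Section 4** rules out blow-up and proves the theorems. **Section 5** states what remains open. The **Annex** lists the results we quote and proves a Liouville theorem for the limiting system.

## 2 Integral estimates

In Sections 2 and 3, $(u,W)$ is an admissible solution with data in $\mathcal E_{\theta,T}$, and $c,C>0$ are constants uniform over such solutions. We take $W$ orthogonal in $L^2$ to the conformal Killing fields, and we fix a small radius $r_0$ depending on $g$.

Fix $\Lambda$ with $\Lambda\ge1+|h|$ for all the data. Let $P=a\Delta+\Lambda$, let $G$ be its Green function, and write $G[\phi]=P^{-1}\phi$. Set
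$$e_u=1+|\nabla\ln u|^2,\qquad e=e_u+|W|^2+|\nabla W|^2 .$$

**Lemma 1.** *We have $u\ge u_-$ for a uniform constant $u_->0$. Moreover,*
$$\int_Me_u\phi^2\le C\|\phi\|^2_{H^1}\quad\text{for all }\phi,\qquad G[e_u]\le C\ln(2+u). \tag{2.1}$$

*Proof.* At a minimum point of $u$ we have $s=\tilde N\operatorname{div}\tilde V$. There, (1.3) and (1.5) give $hu\ge\theta u^{-q-1}-Cu^{-1}$, which bounds $u$ from below.

Next, $2\kappa|\tau^*s|/u\le\frac\theta2u^p+Cs^2u^{-q-1}$ and $hu\le\frac\theta2u^p+C$. Hence
$$\Delta u\ge-C_1u^{-q-3}|\nabla u|^2-C.$$
Let $v=\Theta(u)$, where $\Theta(u_-)=u_-$ and $\Theta'(t)=\exp\big(\frac{C_1}{q+2}t^{-q-2}\big)$. Then $1\le\Theta'(u)\le C$, $u\le v\le Cu$ and $\Delta v\ge-C$. Therefore
$$\Delta\ln v\ge|\nabla\ln v|^2-C,$$
and $|\nabla\ln v|$ is comparable to $|\nabla\ln u|$. Testing this inequality against $\phi^2$ gives the first part of (2.1). It also gives $P\ln v\ge ce_u-C$, and applying $G$ gives the second part. ∎

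**Lemma 2.** *For all $x\in M$ and $r\le r_0$,*
$$\int_{B_x(r)}e\le Cr^{n-2},\qquad \|W\|_{H^1}\le C,\qquad G[\,|F|\,]\le C. \tag{2.2}$$

*Proof.* **Step 1: The vector equation.** Taking a cut-off function in (2.1) gives $\int_{B_x(r)}e_u\le Cr^{n-2}$. We have $s^2\le Ce_u$. So for $Y$ supported in a set $D$, (1.3) and (2.1) give
$$\Big|\int\tilde N\langle\mathcal LW,\mathcal LY\rangle\Big|\le C\int\big(e_u^{1/2}|\nabla Y|+e_u|Y|\big)\le C\Big(\int_De_u\Big)^{1/2}\|Y\|_{H^1}. \tag{2.3}$$
With $Y=W$, Korn's inequality (A2) yields $\|W\|_{H^1}\le C$.

On $B_x(r)$, write $W=W_1+W_2$ with $W_1\in H^1_0$ and $\operatorname{div}(\tilde N\mathcal LW_2)=0$. Taking $Y=W_1$ in (2.3) gives $\|W_1\|_{H^1}^2\le C\int_{B_x(r)}e_u$. Interior estimates bound $|W_2|^2+|\nabla W_2|^2$ on $B_x(r/2)$ by $Cr^{-n}\|W_2\|_{H^1}^2$. Put
$$J(r)=r^{2-n}\int_{B_x(r)}(|W|^2+|\nabla W|^2),\qquad J_u(r)=r^{2-n}\int_{B_x(r)}e_u .$$
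We obtain $J(tr)\le Ct^2J(r)+Ct^{2-n}J_u(r)$ for $t\le\frac12$.

Fix $t$ with $Ct^2\le\frac12$, and let $r_i=t^ir_0$. Iterating gives $\sup_iJ(r_i)\le C$, which proves the first estimate. Summing gives $\sum_iJ(r_i)\le C+C\sum_iJ_u(r_i)$. For $\phi\ge0$, the potential $G[\phi](x)$ is comparable to
$$\int_M\phi+\sum_ir_i^{2-n}\int_{B_x(r_i)}\phi .$$
Hence $G[e]\le CG[e_u]\le C\ln(2+u)$.

**Step 2: Removing the logarithm.** Let $H=G[e]$, so that $\Lambda^{-1}\le H\le C\sqrt u$. Then
$$P(-H^{-1})\ge eH^{-2}-2\Lambda H^{-1}\ge eH^{-2}-2\Lambda^2 .$$
Thus $G[eH^{-2}]\le2\Lambda$, and so $G[e/u]\le C$. We conclude because
$$|F|\le C(e_u+|\mathcal LW|^2)/u\le Ce/u.\qquad∎ \tag{2.4}$$

## 3 Pointwise estimates

**Lemma 3.** *Let $K\ge1$ and $r\le r_0/2$. Suppose that on $B_x(2r)$ the drift is subluminal, $\sup u\le K\inf u$, and $r^2u^{q-2}\le K$. Then, in the coordinates $y\mapsto\exp_x(ry)$, the function $u/u(x)$ is bounded in $C^{2,\alpha}(B_0(1))$ and the components of $r\mathcal LW$ are bounded in $C^{1,\alpha}(B_0(1))$. The bounds depend only on $K$ and the uniform constants.*

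*Proof.* **Step 1: Rescaling.** In normal coordinates at a point $z$, and for $\ell\le r_0$, set
$$u_\ell(y)=u(\ell y)/u(z),\qquad W_\ell(y)=W(\ell y)-\overline W,$$
where $\overline W$ is the mean of the components of $W$ over $B_z(\ell)$. By Lemma 2, $|\overline W|\le C/\ell$ and
$$\int_{B_0(R)}|\partial W_\ell|^2\le CR^{n-2}\qquad(R\ell\le r_0). \tag{3.1}$$
The Christoffel symbols vanish at $z$. Hence $\ell(\mathcal LW)(\ell y)$ differs from $\mathcal LW_\ell$, computed in the rescaled metric, by $O(\ell)$ in $C^2_{loc}$.

Suppose that $\ell^2u^{q-2}$ and $\ell(|\nabla\ln u|+|\mathcal LW|)$ are bounded on a ball. Then interior estimates apply in the following order:

- the scalar equation bounds $u_\ell$ in $C^{1,\alpha}$;
- the vector equation, in divergence form, bounds $W_\ell$ in $C^{1,\alpha}$;
- Schauder estimates bound first $u_\ell$, then $W_\ell$, in $C^{2,\alpha}$.

It therefore suffices to bound $\operatorname{dist}(\cdot,\partial B_x(2r))\,(|\nabla\ln u|+|\mathcal LW|)$ on $B_x(2r)$.

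**Step 2: Contradiction.** Suppose that the maximum of this quantity tends to infinity along a sequence of data, solutions and balls. Let $z$ be a maximum point, and let $\ell^{-1}=(|\nabla\ln u|+|\mathcal LW|)(z)$. Then $\ell/r\to0$, and $|\nabla\ln u|+|\mathcal LW|\le2/\ell$ on balls around $z$ whose radius is much larger than $\ell$.

By Step 1, a subsequence of $(u_\ell,W_\ell)$ converges in $C^2_{loc}(\mathbb R^n)$ to a pair $(u_0,W_0)$ with $K^{-1}\le u_0\le K$ and
$$(|\nabla\ln u_0|+|\mathcal LW_0|)(0)=1. \tag{3.2}$$
Let $X_0$, $N_0$ and $\varrho$ be the limits of $X(z)$, $\tilde N(z)$ and $u(z)^{-(q+2)/2}$. With $A_0=\frac{N_0}2\mathcal LW_0$ and $s_0=q\langle X_0,\nabla\ln u_0\rangle$, the limit satisfies
$$a\Delta u_0=\varrho^2(|A_0|^2-\kappa s_0^2)u_0^{-q-1},\qquad\operatorname{div}A_0=\kappa(\nabla s_0-qs_0\nabla\ln u_0).$$

If $\varrho>0$, Lemma 8 of the Annex applies to $(u_0,\varrho N_0W_0)$ with the subluminal drift $\varrho X_0$. It contradicts (3.2).

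If $\varrho=0$, then $u_0$ is bounded and harmonic, hence constant, and $\operatorname{div}\mathcal LW_0=0$. Interior estimates and (3.1) give $|\nabla W_0(0)|^2\le CR^{-2}$ for all $R$. This again contradicts (3.2). ∎

## 4 Asymptotic analysis

Suppose that a sequence of admissible solutions, with data in $\mathcal E_{\theta,T}$, satisfies $\max u_j=u_j(x_j)\to\infty$. We mostly omit the index $j$, and we pass to subsequences freely. Constants may now depend on the sequence, but not on $j$. We may assume that $x_j\to x_\infty$ and that the coefficients converge in slightly weaker Hölder norms. Let $f_0=\lim f(x_j)$.

Define $\lambda,\mu,\varepsilon>0$ by
$$\lambda^2=\frac{an(n-2)}{f(x_j)},\qquad u(x_j)=\Big(\frac\lambda\mu\Big)^{\frac{n-2}2},\qquad\varepsilon=\sqrt{\lambda\mu}.$$
Let $d$ be the distance to $x_j$, smoothly truncated beyond $r_0$ so as to be constant beyond $2r_0$. Set
$$\sigma=\sqrt{\mu^2+d^2},\qquad \mathcal B=(\varepsilon/\sigma)^{n-2},\qquad\mathcal B_0(y)=\Big(\frac{\lim\lambda}{1+|y|^2}\Big)^{\frac{n-2}2}.$$
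Then $a\Delta\mathcal B_0=f_0\mathcal B_0^p$ on $\mathbb R^n$, and $|a\Delta\mathcal B-f(x_j)\mathcal B^p|\le C\mathcal B$ on $M$. The bubble $\mathcal B$ has width $\mu$. It is of order one at distance $\varepsilon$, which is the scale of its neck.

### 4.1 The first bubble

**Lemma 4.** *For each $R$, we have $u/\mathcal B\to1$ and $\mu^2F\to0$ uniformly on $\{d\le R\mu\}$. Moreover, $u\ge c\mathcal B-C$ on $M$.*

*Proof.* By Lemma 2, $u^*=u-G[F]$ satisfies $|u-u^*|\le C$ and $Pu^*=fu^p+(\Lambda-h)u$. Hence $\mu^{(n-2)/2}u^*(\exp_{x_j}\mu y)$ is bounded and has bounded Laplacian. It converges locally uniformly to a nonnegative solution of $a\Delta v=f_0v^p$ whose maximum is $v(0)=\mathcal B_0(0)$. By (A3), $v=\mathcal B_0$.

Green's formula now gives $u\ge G[fu^p\mathbf 1_{d\le\mu}]-C\ge c\mathcal B-C$. Finally, $u\to\infty$ on $\{d\le2R\mu\}$, so the drift is subluminal there. Lemma 3 and (2.4) give $\mu^2|F|\le C_R/u\to0$ on $\{d\le R\mu\}$. ∎

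### 4.2 Estimate of the remainder

Let $w=u-\mathcal B$. Then $w=G[\Sigma]$, where
$$\Sigma=pf\mathcal B^{p-1}w+\nu+F+E,$$
$$\nu=f\,(u^p-\mathcal B^p-p\mathcal B^{p-1}w)+(\Lambda-h)u,\qquad E=f\mathcal B^p-P\mathcal B .$$
By convexity, $\nu\ge0$. With $\eta$ replaced by $1$ when $n\ge6$,
$$|E|\le C\big(|\nabla f(x_j)|\,\sigma+\sigma^{1+\eta}\big)\mathcal B^p+C\mathcal B. \tag{4.1}$$
We measure the remainder by
$$\mathcal M=1+\mu^{\frac{6-n}2}+\mu^{\frac{4-n}2}|\nabla f(x_j)|+\int_M\sigma^{2-n}\big(\nu+\mathcal B^{p-1}|w|\big).$$

**Lemma 5.** *The sequence $\mathcal M$ is bounded. In particular, $n\le6$. Moreover,*
$$m:=\lim_{R\to\infty}\lim_{j\to\infty}\int_{d>R\mu}G(x_j,\cdot)\,\Sigma\ \le\ 0 .$$

*Proof.* **Step 1: Integral bounds.** Lemma 2 gives $\int\sigma^{2-n}|F|\le C$. Integrating (4.1), and using $\eta>\frac12$, gives $\int\sigma^{2-n}|E|\le C\mathcal M$. Hence
$$\int_M\sigma^{2-n}|\Sigma|\le C\mathcal M. \tag{4.2}$$
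For $r\ge\mu$, the mean of $G(\cdot,z)$ over $\{d\le r\}$ is at most $C\sigma(z)^{2-n}$. Therefore
$$r^{-n}\int_{d\le r}|w|\le C\mathcal M\qquad(r\ge\mu). \tag{4.3}$$
We have $\mathcal B^{p-1}\le C\mu^2\sigma^{-4}$. Summing (4.3) over dyadic annuli, and integrating (4.1) again, we get for $R\ge1$
$$\int_{d>R\mu}\sigma^{2-n}\big(\mathcal B^{p-1}|w|+|E|\big)\le\frac{C\mathcal M}R+o(1). \tag{4.4}$$

**Step 2: The linearised limit.** Let
$$b=\lim\mu^{\frac{4-n}2}\nabla f(x_j)/\mathcal M,\qquad\beta=\lim\mu^{\frac{6-n}2}/\mathcal M .$$
Note that $\beta=0$ if $n\le5$.

By Lemma 4, the first term of $\nu$ is $o(1)\mathcal B^{p-1}|w|$ on $\{d\le R\mu\}$. So on compact sets, $w(\exp_{x_j}\mu y)/\mathcal M$ solves a linear equation with bounded coefficients and bounded right-hand side. It is bounded in $L^1_{loc}$ by (4.3), so it converges in $C^1_{loc}$ to some $w_0$. Since $u$ and $\mathcal B$ attain the same maximum at $x_j$,
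$$w_0(0)=0,\qquad\nabla w_0(0)=0.$$
Moreover, $\mu^2\Sigma(\exp_{x_j}\mu y)/\mathcal M$ converges locally uniformly to $pf_0\mathcal B_0^{p-1}w_0+\Sigma_0$, where
$$\Sigma_0=\langle b,y\rangle\mathcal B_0^p+\beta\Big(\tfrac12\nabla^2f(y,y)\mathcal B_0^p-h\mathcal B_0-\tfrac a3\operatorname{Ric}(y,y)\frac{\mathcal B_0'}{|y|}\Big).$$
Here the limiting coefficients are evaluated at $x_\infty$, and the prime is the radial derivative. The last term is absent when $n\le 5$.

Split $w=G[\Sigma]$ at $d=R\mu$. By (A1) and (4.2), the outer part varies by $O(\mathcal M|y|/R)$ between $x_j$ and $\exp_{x_j}\mu y$. Let $j\to\infty$, then $R\to\infty$. With $\Gamma$ the fundamental solution of $a\Delta$ on $\mathbb R^n$, we obtain
$$w_0=\Gamma*\big(pf_0\mathcal B_0^{p-1}w_0+\Sigma_0\big)+m_0. \tag{4.5}$$
The convolution converges absolutely by (4.2). By (4.4), the constant is
$$m_0=\lim_R\lim_j\frac1{\mathcal M}\int_{d>R\mu}G(x_j,\cdot)\,\Sigma=\lim_R\lim_j\frac1{\mathcal M}\int_{d>R\mu}G(x_j,\cdot)\,(\nu+F). \tag{4.6}$$

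**Step 3: Balancing conditions.** The functions $Z_0=\frac{n-2}2\mathcal B_0+y\cdot\nabla\mathcal B_0$ and $Z_i=\partial_i\mathcal B_0$ satisfy $Z_i=\Gamma*(pf_0\mathcal B_0^{p-1}Z_i)$. Integrating (4.5) against $pf_0\mathcal B_0^{p-1}Z_i$ gives
$$\int Z_i\Sigma_0+m_0\,pf_0\int\mathcal B_0^{p-1}Z_i=0\qquad(0\le i\le n).$$
For $i\ge1$, parity gives $b=0$. For $i=0$, we have $p\int\mathcal B_0^{p-1}Z_0=-\frac{n-2}2\int\mathcal B_0^p$. Thus $m_0=0$ if $\beta=0$.

If $\beta>0$, then $n\ge6$, and direct computation gives
$$\int Z_0\mathcal B_0=-\int\mathcal B_0^2,\qquad\int Z_0|y|^2\mathcal B_0^p=-\frac{n(n-4)}{f_0}\int\mathcal B_0^2,\qquad\int Z_0|y|\mathcal B_0'=\frac{3n}a\int\mathcal B_0^2.$$
Since $h-R(g)=-|\nabla\psi|^2$, it follows that
$$\frac{n-2}2f_0\,m_0\int\mathcal B_0^p=\beta\Big(\frac{n-4}2\frac{\Delta f}f-|\nabla\psi|^2\Big)(x_\infty)\int\mathcal B_0^2 .$$
Also, $b=0$ and $\beta>0$ force $\nabla f(x_j)\to0$, so (1.4) applies. We conclude that $m_0\le0$ in all cases, and that $m_0<0$ if $n\ge7$ and $\beta>0$.

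**Step 4: $\mathcal M$ is bounded.** Suppose that $\mathcal M\to\infty$. Then $F$ does not contribute to (4.6), so $m_0\ge0$ and hence $m_0=0$. Also $\beta=0$: this is immediate for $n\le6$, and follows from Step 3 for $n\ge7$. Thus $\Sigma_0=0$.

By (4.3) and local estimates, $w_0$ is bounded. Iterating (4.5) then gives $w_0=O(|y|^{2-n})$ and $\nabla w_0=O(|y|^{1-n})$. By (A4), $w_0$ is a combination of the $Z_i$. It vanishes to first order at $0$, so $w_0=0$.

Every term in the definition of $\mathcal M$ is now $o(\mathcal M)$. For the integral over $\{d\le R\mu\}$, this follows from $w_0=0$ and $\beta=0$. For the integral over $\{d>R\mu\}$, it follows on letting $R\to\infty$ from (4.4), (4.6) and $m_0=0$. This is absurd. Hence $\mathcal M$ is bounded, and $m=m_0\lim\mathcal M\le0$. ∎

### 4.3 Asymptotic profile on the neck

**Lemma 6.** *There is $\delta_0>0$ such that $\sigma(|A|+|s|)\le C$ on $\{\sigma\le\delta_0\varepsilon\}$, and*
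$$u(\exp_{x_j}\varepsilon y)\to|y|^{2-n}+m+\omega(y)\qquad\text{in }C^2_{loc}(\{0<|y|<\delta_0\}),$$
*where $|\omega|+|y||\nabla\omega|+|y|^2|\Delta\omega|\le C|y|^{1/2}$.*

*Proof.* **Step 1: $u\le C\mathcal B$ on $\{d\le\delta_*\varepsilon\}$ for some $\delta_*>0$.** By Lemma 4, it suffices to consider points $x$ with $R\mu\le\rho:=d(x)\le\delta_*\varepsilon$, for some fixed large $R$. Let $D=B_x(\rho/2)$.

Young's inequality gives $u^p\le C(\nu+\mathcal B^p)$. So by Lemma 5,
$$\int_M(\rho+d)^{2-n}u^p\le C\mathcal B(x),\qquad \int_Du^p\le C\rho^{n-2}+C\rho^n\mathcal B(x)^p .$$
As $\|u\|_\infty=(\varepsilon/\mu)^{n-2}$, the second inequality gives
$$\iota:=\|u\|_\infty\int_Du^p\le C(\delta_*^{n-2}+R^{-2}).$$

Lemmas 1 and 2 give $u\le CG[u^p]+C$. Let $z\in D$ and $2t=\operatorname{dist}(z,\partial D)$. We use the inequality
$$\sup G[\phi]\le C\|\phi\|_\infty^{1-2/n}\|\phi\|_1^{2/n}$$
for $\phi=u^p\mathbf 1_{B_z(t)}$. Outside $B_z(t)$, we use $G(z,\cdot)\le C(\rho/t)^{n-2}(\rho+d)^{2-n}$. Since $p(1-\frac2n)=1+\frac2n$, this yields
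$$u(z)\le C\iota^{2/n}\sup_{B_z(t)}u+C(\rho/t)^{n-2}\mathcal B(x).$$
Thus $\Pi=\sup_D\operatorname{dist}(\cdot,\partial D)^{n-2}u$ satisfies $\Pi\le C\iota^{2/n}\Pi+C\rho^{n-2}\mathcal B(x)$. For $\delta_*$ small and $R$ large, the first term is absorbed, and $u(x)\le C\mathcal B(x)$.

**Step 2: Pointwise bounds.** After decreasing $\delta_*$, Lemma 4 shows that on $\{d\le\delta_*\varepsilon\}$ the function $u$ is comparable to $\mathcal B$ and the drift is subluminal. For $\sigma(x)\le\delta_*\varepsilon/2$, we may therefore apply Lemma 3 with $r=\sigma(x)/4$. This gives $\sigma(|A|+|s|)\le C$, and also the $C^2_{loc}$ convergence along a subsequence. By (2.4), it gives
$$\sigma^2|F|\le C/\mathcal B\le C\sigma/\varepsilon .$$
We know that $n\le6$ and $|\nabla f(x_j)|\le C\mu^{(n-4)/2}$. So (4.1) gives $\sigma^2(|E|+\mathcal B)\le C(\mu/\sigma+\sigma/\varepsilon)$. Hence
$$\sigma^2|\Sigma|\le C\big(\mu^2\sigma^{-2}|w|+\mu/\sigma+\sigma/\varepsilon\big).$$
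Local estimates for $Pw=\Sigma$, together with (4.3), give $|w|\le C$ on $\{\sigma\le\delta_*\varepsilon/4\}$. On this set, therefore,
$$\sigma^2|\Sigma|\le C(\mu/\sigma+\sigma/\varepsilon). \tag{4.7}$$

**Step 3: The constant term.** We have $\mathcal B(\exp_{x_j}\varepsilon y)\to|y|^{2-n}$. So $m+\omega$ is the limit of $w$, and (4.7) gives $|y|^2|\Delta\omega|\le C|y|$.

Fix $y$ with $t=|y|$ small, and let $x=\exp_{x_j}\varepsilon y$. Split $w(x)=\int G(x,\cdot)\Sigma$ at $d=\sqrt t\,\varepsilon$.

- By (4.7), the inner part is $O(\sqrt t)+o(1)$.
- In the outer part, replacing $G(x,\cdot)$ by $G(x_j,\cdot)$ costs $O(\sqrt t)$, by (A1) and (4.2).
- Enlarging the outer domain to $\{d>R\mu\}$ then costs $O(\sqrt t+1/R)$, by (4.7).

Letting $j\to\infty$ and $R\to\infty$ gives $|\omega(y)|\le C\sqrt t$. Interior estimates give the bound on $\nabla\omega$. ∎

### 4.4 The sign of the mass

In the variable $z=y/|y|^2$, the neck is an asymptotically flat end whose mass is a positive multiple of $m$. Witten's argument is known to localise to a neighbourhood of one end [BC], [CLZ]. We need a version that is uniform along the sequence, although we have no pointwise control of the solutions beyond the neck.

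**Lemma 7.** *The profile in Lemma 6 cannot have $m\le0$.*

*Proof.* Suppose that $m\le0$. We work in the coordinates $y\mapsto\exp_{x_j}\varepsilon y$ on $\Omega=\{0<|y|<r_0/\varepsilon\}$, which is spin. Consider
$$\gamma=\varepsilon^{-2}\hat g=u^{q-2}g_j,\qquad k=\varepsilon^{-1}\hat K,$$
where $g_j$ converges locally smoothly to the Euclidean metric $\xi$. Put
$$\mathfrak d=\tfrac12\big(R(\gamma)+(\operatorname{tr}k)^2-|k|^2\big)-|\operatorname{div}k-d\operatorname{tr}k|. \tag{4.8}$$
By (1.1), $\mathfrak d\ge\varepsilon^2V(\psi)\ge\varepsilon^2\theta/2$.

Fix $\delta_1$ so small that, on $\{|y|\le2\delta_1\}$, the limit of $u$ lies between $\frac23|y|^{2-n}$ and $\frac32|y|^{2-n}$, and its logarithm has gradient at least $1/(2|y|)$. We shall take $\delta\ll\delta_1$, and then $j$ large depending on $\delta$. The constants $C$ depend on neither $\delta$ nor $j$.

**Step 1: Replacing the bubble by a flat end.** By Lemma 6, on $\{\delta\le|y|\le2\delta_1\}$ we have
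$$|k|_\gamma\le C\varepsilon\big(1+u^{-q}(|A|+|s|)\big)\le C|y|^{2n-1}.$$
We modify $(\gamma,k)$ in three regions, keeping the same notation.

- On $\{2\delta\le|y|\le4\delta\}$, multiply $k$ by a cut-off function, and set $k=0$ for $|y|\le2\delta$. The cut-off has $\gamma$-gradient $O(\delta)$, so $\mathfrak d\ge-C\delta^{2n}$ in this region.
- On $\{\delta\le|y|\le2\delta\}$, use a cut-off function to interpolate between $g_j$ and $\xi$, and between $u$ and $|y|^{2-n}+m$. By Lemma 6, the new conformal factor has Laplacian $O(\delta^{-3/2})$. Its power $-p$ is $O(\delta^{n+2})$. Hence $|R(\gamma)|\le C\delta^{n+1/2}$ in this region.
- For $|y|\le\delta$, take $\gamma=v^{q-2}|dz|^2$ with $v=1+m|z|^{2-n}$. If $m<0$, follow Lohkamp [Lo]: replace $v$ by a concave nondecreasing function of $v$, equal to $v$ for $|z|\le2/\delta$ and constant for $|z|$ large. This function is superharmonic, so $R(\gamma)\ge0$.

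Now $\gamma$ is flat near $y=0$. On $\{|y|\le2\delta_1\}$ it is uniformly equivalent to $|dz|^2$, and $|k|\le C|z|^{1-2n}$ there.

**Step 2: Witten's inequality.** We use the operators $\tilde\nabla$ and $\mathcal D$ of (A5). From now on, norms and integrals refer to $\gamma$. A *test spinor* is a smooth spinor that vanishes near $|y|=r_0/\varepsilon$ and is parallel, possibly zero, near $y=0$. Set
$$[\Psi]^2=\sup_{0<t\le\delta_1}\int_{\mathbb S^{n-1}}|\Psi(t\zeta)|^2d\zeta,\qquad Q(\Psi)=\|\tilde\nabla\Psi\|^2_{L^2}+\varepsilon^2\int_{|y|\ge4\delta}|\Psi|^2 .$$
The integral of $|\Psi|^2$ over $\{\delta\le|y|\le8\delta\}$ is at most $C\delta^{-n}[\Psi]^2$. So (A5) and Step 1 give, for test spinors,
$$Q(\Psi)\le C\|\mathcal D\Psi\|_{L^2}^2+C\sqrt\delta\,[\Psi]^2. \tag{4.9}$$

**Step 3: Coercivity.** The definition of $\tilde\nabla$ gives
$$\big|d|\Psi|^2\big|\le2|\Psi||\tilde\nabla\Psi|+|k||\Psi|^2. \tag{4.10}$$
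On $\{|y|\ge4\delta\}$ the data are unmodified. Let $\ell=\ln u$ there. By (1.2) and $u\ge u_-$, we have $|\operatorname{tr}k|\le C(\varepsilon+|d\ell|)$. By (1.1), $R(\gamma)\ge|k|^2-(\operatorname{tr}k)^2$. Hence
$$a\Delta_\gamma\ell=R(\gamma)-\varepsilon^2R(g)u^{2-q}-a|d\ell|^2\ge|k|^2-C(\varepsilon^2+|d\ell|^2).$$
Let $\Xi$ be a spinor with compact support in $\{|y|>4\delta\}$. Multiply by $u^{-L}|\Xi|^2$, integrate by parts, and use (4.10):
$$\int u^{-L}|\Xi|^2\Big(\frac{|k|^2}a+(L-C)|d\ell|^2-C\varepsilon^2\Big)\le\int u^{-L}|d\ell|\big(2|\Xi||\tilde\nabla\Xi|+|k||\Xi|^2\big).$$
For a fixed large $L\ge2$, Young's inequality yields
$$\int u^{-L}|d\ell|^2|\Xi|^2\le C\int u^{-L}\big(|\tilde\nabla\Xi|^2+\varepsilon^2|\Xi|^2\big).$$
Take $\Xi=\chi\Psi$, where $\chi$ rises from $0$ to $1$ in $\{4\delta<|y|<8\delta\}$. The term containing $d\chi$ is at most $C\delta^{(n-2)L+2-n}[\Psi]^2\le C\delta[\Psi]^2$. By the choice of $\delta_1$,
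$$\int_{\delta_1\le|y|\le2\delta_1}|\Psi|^2\le CQ(\Psi)+C\delta[\Psi]^2. \tag{4.11}$$

Along the rays of the variable $z$, both $|k|$ and $|z|^{1-n}$ have uniformly bounded integrals over $\{|z|\ge1/(2\delta_1)\}$. Apply Gronwall's lemma to (4.10) along each ray, use the Cauchy–Schwarz inequality, and integrate over the directions. This gives
$$[\Psi]^2\le C\int_{\delta_1\le|y|\le2\delta_1}|\Psi|^2+C\|\tilde\nabla\Psi\|_{L^2}^2 .$$
Combine this with (4.9) and (4.11), and fix $\delta$ small. For $j$ large, every test spinor satisfies
$$[\Psi]\le C\|\mathcal D\Psi\|_{L^2}. \tag{4.12}$$

**Step 4: Contradiction.** Let $\Psi_0$ be a test spinor supported in the flat region, with $|\Psi_0|=1$ near $y=0$. We can choose it independent of $j$. Let $\Phi$ be the orthogonal projection of $\mathcal D\Psi_0$ onto the orthogonal complement of $\mathcal D(C_c^\infty(\Omega))$ in $L^2$. By (4.12),
$$\|\Phi\|_{L^2}=\inf_{\Xi\in C_c^\infty}\|\mathcal D(\Psi_0+\Xi)\|_{L^2}\ge c>0 .$$
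Since $\mathcal D$ is elliptic and formally self-adjoint, $\Phi$ is smooth and $\mathcal D\Phi=0$.

Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on the support of $\mathcal D\Psi_0$, with $|d\chi|_\gamma\le C\varepsilon$. This is possible because the end $y\to0$ is complete, and because $u\ge u_-$ puts the outer boundary at distance at least $c/\varepsilon$. By (4.12),
$$[\chi\Phi]\le C\|d\chi\cdot\Phi\|_{L^2}\le C\varepsilon\|\Phi\|_{L^2}.$$
Hence
$$\|\Phi\|_{L^2}^2=\langle\chi\Phi,\mathcal D\Psi_0\rangle_{L^2}\le C_\delta[\chi\Phi]\le C_\delta\,\varepsilon\|\Phi\|_{L^2}.$$
As $\varepsilon\to0$, this contradicts the lower bound on $\|\Phi\|_{L^2}$. ∎

### 4.5 Proof of the stability theorems

*Proof of Theorem 1.* Lemmas 5 and 7 contradict each other, so $u$ is uniformly bounded from above. The other bounds follow from Lemmas 1 and 2. ∎

*Proof of Theorem 2.* By Theorem 1, Lemma 3 applies at every point with $r=r_0/2$ and a uniform $K$. ∎

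*Proof of the Corollary.* For part 1, take $\vartheta_{\theta,T}=u_-^{(q+2)/2}$. For part 2, the hypothesis implies (1.5), because $2V(\psi)\ge f$. At a minimum point of $u$, we have $s=\tilde N\operatorname{div}\tilde V$ and
$$hu^{q+2}\ge fu^{2q}-2\kappa\tau^*su^q+\pi^2-\kappa s^2\ge\pi^2-\frac{2\kappa V(\psi)}fs^2>\max(h,0)\|X\|_{C^0}^2 .$$
So $h>0$ at that point and $(\min u)^{q+2}\ge\|X\|^2_{C^0}$, which gives (1.6). ∎

## 5 Discussion: is the speed condition needed?

Theorem 1 shows that no bubble forms, however large the drift. We have not been able to remove (1.6) from Theorem 2, nor to show that it is necessary.

The obstruction can be stated precisely. The speed condition enters Lemma 3 only through Lemma 8. Suppose that the derivative bounds fail along a sequence of admissible solutions with data in $\mathcal E_{\theta,T}$. By Theorem 1 and the proof of Lemma 3, the system (6.1) below then has a nonconstant entire solution $u$, bounded above and below by positive constants, with $|X|>(\inf u)^{(q+2)/2}$. If no such solution exists, Theorem 2 holds for every drift.

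## 6 Annex

### 6.1 Standard results

Besides interior elliptic estimates, we use the following facts.

**(A1)** The Green function of $P$ is comparable to $d_g^{2-n}$ and satisfies $|\nabla_xG|\le Cd_g^{1-n}$. Near the diagonal it is asymptotic to the Euclidean fundamental solution of $a\Delta$ [DHR, Appendix A].

**(A2)** Korn's inequality $\|Y\|_{H^1}\le C\|\mathcal LY\|_{L^2}$ holds on $M$ for $Y$ orthogonal to the conformal Killing fields, and for $Y\in H^1_0(B_x(r))$ with $r\le r_0$. Both follow from Bochner's formula. On a Euclidean ball with $n\ge3$, it holds for every $Y$ after subtracting a suitable conformal Killing field [Da].

**(A3)** The positive solutions of $a\Delta v=f_0v^p$ on $\mathbb R^n$ are the translates and critical rescalings of $\mathcal B_0$ [CGS].

**(A4)** The solutions of $a\Delta v=pf_0\mathcal B_0^{p-1}v$ with $v\in L^q$ and $\nabla v\in L^2$ are spanned by $Z_0,\dots,Z_n$ [BE].

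**(A5)** Let $(\Omega,\gamma)$ be spin and let $k$ be a symmetric 2-tensor. The doubled spinor bundle carries a parallel Hermitian involution $\mathbf e_0$ that anticommutes with Clifford multiplication. In an orthonormal frame, set $\tilde\nabla_i=\nabla_i+\frac12k_{il}\mathbf e_l\mathbf e_0$ and $\mathcal D=\mathbf e_i\tilde\nabla_i$. Then $\mathcal D$ is elliptic and formally self-adjoint. With $\mathfrak d$ as in (4.8), compactly supported spinors satisfy [Wi], [PT], [Le, Chapter 8]
$$\|\tilde\nabla\Psi\|_{L^2}^2+\tfrac12\int\mathfrak d\,|\Psi|^2\le\|\mathcal D\Psi\|_{L^2}^2 .$$
The boundary term in the underlying identity vanishes where $k=0$ and $\Psi$ is parallel. So the inequality also holds for the test spinors of Lemma 7.

### 6.2 The limiting system

The subharmonicity of negative powers of $u$ was used for the scalar equation in [V1]. Deducing small rescaled energy from a bounded subharmonic function is classical for harmonic maps [GH]. The new point below is Step 2, which handles the coupling with $W$.

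**Lemma 8.** *Let $X\in\mathbb R^n$, and let $(u,W)$ be smooth on $\mathbb R^n$, with $u$ bounded above and below by positive constants. Put $\varphi=q\ln u$, $s=\langle X,\nabla\varphi\rangle$ and $A=\frac12\mathcal LW$. Suppose that*
$$a\Delta u=(|A|^2-\kappa s^2)u^{-q-1},\qquad\operatorname{div}A=\kappa(\nabla s-s\nabla\varphi). \tag{6.1}$$
*If $|X|\le u^{(q+2)/2}$ everywhere, then $u$ is constant and $A=0$.*

*Proof.* Constants may depend on $\sup u$ and $\inf u$. We write $B(R)=B_0(R)$.

**Step 1: Small energy at infinity.** With $t=u^{-q-2}=e^{-2\kappa\varphi}$, the first equation reads
$$2\kappa\big(\Delta\varphi-\tfrac1q|\nabla\varphi|^2\big)=t\,(|A|^2-\kappa s^2). \tag{6.2}$$
Since $ts^2\le|\nabla\varphi|^2$,
$$-\Delta e^{-\varphi}=e^{-\varphi}(\Delta\varphi+|\nabla\varphi|^2)\ge c(|\nabla\varphi|^2+|A|^2).$$
So $e^{-\varphi}$ is bounded and subharmonic. By Green's formula, $\int|y|^{2-n}(|\nabla\varphi|^2+|A|^2)<\infty$. Hence
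$$\mathcal I(R):=R^{2-n}\int_{B(R)}(|\nabla\varphi|^2+|A|^2)\to0\qquad\text{as }R\to\infty .$$

**Step 2: A Caccioppoli inequality.** The hypotheses are invariant under dilations, under adding a conformal Killing field to $W$, and under
$$(u,W,X)\mapsto(\lambda u,\ \lambda^{(q+2)/2}W,\ \lambda^{(q+2)/2}X).$$
Normalise so that $\inf_{B(2)}u=1$. Then $|X|\le1$, and $\varphi\ge0$ and $t\le1$ in $B(2)$. We claim that
$$\mathcal I(1)\le C\mathcal N^2,\qquad\mathcal N:=\|\varphi\|_{L^2(B(2))}+\|W\|_{L^2(B(2))}. \tag{6.3}$$

First, every vector field $Y$ with compact support in $B(2)$ satisfies
$$\int\frac{2t}{2-t}|\nabla\varphi|^2|Y|^2\le\int|\nabla Y|^2. \tag{6.4}$$
Indeed, by the strong maximum principle, either $\varphi\equiv0$ in $B(2)$, and (6.4) is trivial, or $t<1$ there. In the second case, expand
$$\int\Big|\nabla Y-\frac t{1-t}\nabla\varphi\otimes Y\Big|^2\ge0,$$
integrate by parts, and use $\Delta\varphi\ge-\frac t2|\nabla\varphi|^2$. This gives (6.4) with the weight
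$$\frac{2\kappa t-t^2}{(1-t)^2}-\frac{t^2}{2(1-t)}\ \ge\ \frac{t(1-t/2)}{1-t}\ \ge\ \frac{2t}{2-t}.$$

Let $\chi\ge0$ be a cut-off function supported in $B(2)$ and equal to $1$ on $B(1)$. Put $Y=\chi W$ and $D=\operatorname{div}Y$. We write $\mathcal R$ for any quantity bounded in absolute value by
$$C\mathcal N\big(\mathcal N+\|\chi\nabla\varphi\|_{L^2}+\|\chi\nabla W\|_{L^2}\big).$$
Integration by parts, together with $\int D^2\le\int|\nabla Y|^2$, gives
$$\int\chi^2|A|^2=\tfrac12\int|\nabla Y|^2+(\kappa-\tfrac12)\int D^2+\mathcal R\ \ge\ \frac\kappa2\int(|\nabla Y|^2+D^2)+\mathcal R. \tag{6.5}$$
Testing the vector equation against $\chi^2W$ gives
$$\int\chi^2|A|^2=\kappa\int\chi s\,\big(D+\langle Y,\nabla\varphi\rangle\big)+\mathcal R .$$
Subtract (6.5) from twice this identity, and use $|s|\le|\nabla\varphi|$:
$$\int\chi^2|A|^2\le\kappa\int\big(2\chi sD-\tfrac12D^2\big)+\kappa\int\big(2\chi|Y||\nabla\varphi|^2-\tfrac12|\nabla Y|^2\big)+\mathcal R .$$
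The first integrand on the right is at most $2\chi^2s^2$. By (6.4), the second integral is at most $\int(\frac2t-1)\chi^2|\nabla\varphi|^2$. Therefore
$$\int\chi^2(|A|^2-\kappa s^2)\le2\kappa\int\frac{\chi^2|\nabla\varphi|^2}t+\mathcal R. \tag{6.6}$$

On the other hand, multiply (6.2) by $\chi^2/t$ and integrate. Since $2\kappa=1+\frac2q$,
$$\int\chi^2(|A|^2-\kappa s^2)=2\kappa\Big(1+\frac1q\Big)\int\frac{\chi^2|\nabla\varphi|^2}t+2\kappa\int\frac{\langle\nabla\chi^2,\nabla\varphi\rangle}t .$$
We have $|t^{-1}-e^{-\varphi}|\le C\varphi$. So the last integral equals $-\int\chi^2\Delta e^{-\varphi}+\mathcal R$, which is at least $\mathcal R$.

Comparing with (6.6) gives $\|\chi\nabla\varphi\|^2_{L^2}\le\mathcal R$. Then (6.6) and (6.5) give the same bound for $\|\chi A\|^2_{L^2}$ and $\|\chi\nabla W\|^2_{L^2}$. Young's inequality yields (6.3).

**Step 3: Decay.** Let $\bar\varphi$ be the mean of $\varphi$ over $B(4)$. The mean value inequality for the subharmonic function $e^{-\varphi}-e^{-\bar\varphi}$ gives
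$$\bar\varphi-\inf_{B(2)}\varphi\le C\|\varphi-\bar\varphi\|_{L^2(B(4))}.$$
Undoing the normalisation in (6.3), we obtain, for all $R$ and every conformal Killing field $Q$,
$$\mathcal I(R)\le CR^{-n}\int_{B(4R)}\big(|\varphi-\bar\varphi|^2+|W-Q|^2\big), \tag{6.7}$$
where $\bar\varphi$ now denotes the mean over $B(4R)$.

Suppose that $\mathcal I\not\equiv0$. Take any sequence $R_i\to\infty$, and let $\epsilon_i^2=\mathcal I(R_i)$, which tends to $0$. Subtract from $\varphi(R_i\,\cdot)$ its mean over $B(1)$, subtract from $W(R_i\,\cdot)$ a conformal Killing field, and divide both by $\epsilon_i$. By (A2), the resulting pairs can be taken bounded in $H^1(B(1))$ by a constant independent of the sequence.

A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $(\varphi_0,W_0)$. The quadratic terms in the equations are $O(\epsilon_i)$ in $L^1$, so
$$\Delta\varphi_0=0,\qquad\tfrac12\operatorname{div}\mathcal LW_0=\kappa\nabla\langle X,\nabla\varphi_0\rangle .$$
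Thus $|\nabla\varphi_0|+|\nabla W_0|\le C$ on $B(\frac12)$. Constant vector fields are conformal Killing, so (6.7) gives
$$\limsup_i\mathcal I(\vartheta R_i)/\mathcal I(R_i)\le C\vartheta^2\qquad(0<\vartheta\le\tfrac18)$$
along this subsequence. Fix $\vartheta$ with $C\vartheta^2<\frac12$. As the sequence was arbitrary, $\mathcal I(\vartheta R)\le\frac12\mathcal I(R)$ for all large $R$. Then $\mathcal I(R)\le2^{-i}\mathcal I(\vartheta^{-i}R)\to0$ for all large $R$, which is a contradiction. ∎
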